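\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newcommand\exm{\ensuremath{\mathrm{ex}_{\mathrm m}}}

\title{On the extremal function of disjoint cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The extremal function $c(H)$ of a graph $H$ is the supremum of $|E(G)|/|V(G)|$ over all graphs $G$ with no $H$ minor.
We determine $c(H)$ for every disjoint union of cycles $H$.
This proves a conjecture of Cs\'oka, Lo, Norin, Wu and Yepremyan [Journal of Combinatorial Theory, Series B 126:162--174, 2017].
When $H$ has at least two cycles, not all of length four, we also find the unique $H$-minor-free graph on $n$ vertices with the most edges, for all large $n$.
\end{abstract}

\section{Introduction}

All graphs are finite and simple and have at least one vertex. We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of $G$.
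For $S\subseteq V(G)$ let $e(S)$ be the number of edges of $G[S]$, and let $d_S(z)$ be the number of neighbors of a vertex $z$ in $S$.
An edge or a non-edge \emph{meets} $S$ if it has an end in $S$.
A vertex is \emph{universal} if it has no non-neighbor.
The cycle of length $m$ is $C_m$, the disjoint union of $H$ and $H'$ is $H\cup H'$, and $k\cdot H$ consists of $k$ disjoint copies of $H$.
The vertex cover number of $H$ is $\tau(H)$. In particular,
\[\tau(C_{m_1}\cup\dots\cup C_{m_k})=\sum_{i=1}^k\left\lceil \frac{m_i}{2}\right\rceil .\]

Let $\exm(n,H)$ be the largest number of edges in a graph on $n$ vertices with no $H$ minor. The \emph{extremal function} of $H$ is $c(H)=\sup_n \exm(n,H)/n$.
Mader \cite{Mader67} proved that $c(H)$ is finite, and Thomason \cite{Thomason} found its asymptotic value for complete graphs.
Asymptotic results for large sparse graphs $H$ are due to Haslegrave, Kim and Liu \cite{HKL} and to Hendrey, Norin and Wood \cite{HNW}.
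Exact values are known for few infinite families. The oldest such result concerns cycles.

\begin{theorem}[Erd\H{o}s and Gallai \cite{EG}]\label{thm:EG}
Let $m\ge 3$. A graph on $n$ vertices with no cycle of length at least $m$ has at most $\frac{m-1}{2}(n-1)$ edges. Connected graphs whose blocks are all $K_{m-1}$ attain this bound. Thus $c(C_m)=\frac{m-1}{2}$.
\end{theorem}

A graph has a $C_{m_1}\cup\dots\cup C_{m_k}$ minor exactly when it contains $k$ vertex-disjoint cycles of lengths at least $m_1,\dots,m_k$.
Erd\H{o}s and P\'osa \cite{EP} determined $\exm(n,k\cdot C_3)$ for large $n$, and the theorem of Corr\'adi and Hajnal \cite{CH} gives $c(k\cdot C_3)=2k-1$.
Upper bounds for longer cycles were conjectured by Reed and Wood \cite{RW} and by Harvey and Wood \cite{HW}.
Cs\'oka, Lo, Norin, Wu and Yepremyan confirmed both conjectures with the following theorem.

\begin{theorem}[\cite{CLNWY}]\label{thm:CLNWY}
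If $H$ is a disjoint union of $k$ cycles, then $c(H)\le \frac{v(H)+k}{2}-1$.
\end{theorem}

Joining $\tau(H)-1$ universal vertices to a large independent set shows that $c(H)\ge\tau(H)-1$. So Theorem~\ref{thm:CLNWY} is sharp when all the cycles are odd, while each even cycle adds $\frac12$ to the gap between the two bounds.
It was conjectured in \cite{CLNWY} that the lower bound is correct outside two exceptional families, whose values were also predicted. We prove this conjecture.

\begin{theorem}\label{thm:main}
Let $H$ be a disjoint union of cycles, of which $\mathrm{odd}(H)$ have odd length. If $H$ is a single even cycle or $H=k\cdot C_4$, then $c(H)=\tau(H)-\frac12$. In all other cases
\[c(H)=\tau(H)-1=\frac{v(H)+\mathrm{odd}(H)}{2}-1 .\]
\end{theorem}

Our approach resembles the method of Lidick\'y, Liu and Palmer \cite{LLP} for Tur\'an numbers of forests, which builds on work of Bushaw and Kettle \cite{BK}.
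They locate one component, bound the number of edges outside it, and deduce that many edges leave it. In this way a path on $m$ vertices is charged the price of $\lfloor m/2\rfloor$ universal vertices, and the components can be removed one at a time.
The corresponding price for $C_m$ is $\lceil m/2\rceil$. The argument in \cite{LLP} needs a large host graph, whereas $c(H)$ involves graphs of every order. Using a partition theorem of Wang and Wu \cite{WW}, we show that this price suffices at every order, whatever the other components are.

\begin{theorem}\label{thm:add}
For every graph $H$ with at least two vertices and every $m\ge3$,
\[c(H\cup C_m)\le c(H)+\left\lceil \frac m2\right\rceil .\]
\end{theorem}

The partition theorem and Theorem~\ref{thm:EG} immediately give the bound $c(H)+\frac{m+1}{2}$, so Theorem~\ref{thm:add} is new for even $m$.
With Theorem~\ref{thm:main} in hand, the common neighborhood argument of \cite{BK,LLP} leads to the exact number of edges for large $n$. This extends the result of Erd\H{o}s and P\'osa.

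\begin{theorem}\label{thm:exact}
Let $H\ne k\cdot C_4$ be a disjoint union of $k\ge2$ cycles and let $\tau=\tau(H)$. For $n$ sufficiently large,
\[\exm(n,H)=(\tau-1)n-\binom{\tau}{2}+\iota,\]
where $\iota=1$ if all cycles of $H$ are even and $\iota=0$ otherwise. Exactly one graph attains the maximum.
\end{theorem}

Theorems \ref{thm:add}, \ref{thm:main} and \ref{thm:exact} are proved in Sections \ref{sec:add}, \ref{sec:unions} and \ref{sec:exact}, respectively. In Section~\ref{sec:forest} we allow some components of $H$ to be trees.

\section{Adding a cycle}\label{sec:add}

This section is devoted to Theorem~\ref{thm:add}. We need two known results. The first was conjectured in \cite{CLNWY}.

\begin{theorem}[Wang and Wu \cite{WW}]\label{thm:WW}
Let $s,t$ be positive real numbers and let $e(G)\ge(s+t+1)v(G)$. Then $V(G)$ has a partition into nonempty sets $X$ and $Y$ with $e(X)\ge t|X|$ and $e(Y)\ge s|Y|$.
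\end{theorem}

\begin{theorem}[Kopylov \cite{Kopylov}]\label{thm:Kopylov}
Let $n\ge m\ge5$ and put $h(j)=\binom{m-j}{2}+j(n-m+j)$. A $2$-connected graph on $n$ vertices with no cycle of length at least $m$ has at most $\max\{h(2),h(\lfloor\frac{m-1}{2}\rfloor)\}$ edges.
\end{theorem}

Following Mader \cite{Mader68}, we work with minor-minimal graphs. Call $G$ \emph{$d$-critical} if $e(G)>d\,v(G)$ and no proper minor of $G$ satisfies this inequality. Every graph with $e(G)>d\,v(G)$ has a $d$-critical minor.
By deleting or contracting a set $S$ we see that a $d$-critical graph has the following properties.
\begin{enumerate}
\item[(C1)] Every nonempty proper subset $S$ of $V(G)$ is met by more than $d|S|$ edges.
\item[(C2)] If $|S|\ge2$ and $G[S]$ is connected, then
\[e(S)+\sum_{z\notin S}\max\{d_S(z)-1,0\}>d(|S|-1).\]
In particular, every edge lies in more than $d-1$ triangles.
\end{enumerate}

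\begin{lemma}\label{lem:peel}
Let $a\ge2$ be an integer, let $s\ge0$ be real, and let $G$ be $(s+a)$-critical. Then $G$ has a cycle $C$ of length at least $2a$ and a set $Y\subseteq V(G)\setminus V(C)$ with $e(Y)>s|Y|$.
\end{lemma}

Before proving the lemma, we deduce the theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:add} using Lemma~\ref{lem:peel}.]
Put $a=\lceil m/2\rceil$ and $s=c(H)$, and suppose that $e(G)>(s+a)v(G)$. Apply Lemma~\ref{lem:peel} to an $(s+a)$-critical minor of $G$. The cycle $C$ has a $C_m$ minor, and the graph induced by $Y$ has an $H$ minor by the definition of $c(H)$. Hence $H\cup C_m$ is a minor of $G$.
\end{proof}

For $a\ge3$, an \emph{$a$-near-clique} is a set $K$ of $2a-1$ vertices that contains at most $a-2$ non-edges.
Recall that a graph on $r\ge3$ vertices is Hamiltonian if its minimum degree is at least $r/2$ \cite{Dirac}, and has a Hamilton path between any two vertices if its minimum degree is at least $(r+1)/2$ \cite{Ore}.
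An $a$-near-clique $K$ induces a graph of minimum degree at least $a$, so it has two properties.
\begin{enumerate}
\item[(N1)] If $z\notin K$ has two neighbors in $K$, then $K\cup\{z\}$ spans a cycle of length $2a$.
\item[(N2)] Any $2a-2$ vertices of $K$ span a cycle of length $2a-2$.
\end{enumerate}
Near-cliques are the only reason why $c(C_{2a})$ exceeds $a-1$, and they come in pairs.

\begin{lemma}\label{lem:blocks}
Let $a\ge3$. If $e(G)>(a-1)v(G)$ and $G$ has no cycle of length at least $2a$, then at least two blocks of $G$ are $a$-near-cliques.
\end{lemma}

\begin{proof}
For a block $B$ on $r$ vertices let $\sigma(B)=e(B)-(a-1)(r-1)$. The sum of $r-1$ over all blocks is at most $v(G)-1$, so $\sum_B\sigma(B)>a-1$.

If $r\le 2a-2$, then $\sigma(B)\le0$ because $e(B)\le\binom r2$. If $r\ge 2a$, we apply Theorem~\ref{thm:Kopylov} with $m=2a$. Here
\begin{align*}
h(2)&=(a-1)(r-1)-(a-3)(r-2a+2),\\
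h(a-1)&=(a-1)(r-1)-\tfrac12a(a-3),
\end{align*}
so again $\sigma(B)\le0$. If $r=2a-1$, then $\sigma(B)$ equals $a-1$ minus the number of non-edges in $B$.
Thus $\sigma(B)\le a-1$ for every block, and $\sigma(B)>0$ only for $a$-near-cliques. There must be at least two of them.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:peel}.]
Put $d=s+a$ and $n=v(G)$. We treat $a\ge 3$ and $a=2$ separately.

\medskip
\noindent\textbf{Case (1):} $a\ge3$.

We split $G$ into two dense parts. If the first part has no long cycle, then it has two near-cliques, and one further vertex completes either of them to a long cycle. An edge count will show that one of these two cycles leaves enough edges behind, even if the further vertex is universal.

Since $e(G)>dn$, we may apply Theorem~\ref{thm:WW} with parameters slightly larger than $s$ and $a-1$. We obtain a partition of $V(G)$ into $X$ and $Y$ with
\[e(X)>(a-1)|X|\qquad\text{and}\qquad e(Y)>s|Y|.\]
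We are done if $G[X]$ has a cycle of length at least $2a$. Otherwise Lemma~\ref{lem:blocks} gives two $a$-near-cliques $K$ and $K'$ that are distinct blocks of $G[X]$.

Let $X'=X\setminus(K\cup K')$ and $W=X'\cup Y$. A vertex of $X'$ has at most one neighbor in each of the blocks $K$ and $K'$, and at least $d|X'|$ edges meet $X'$ by (C1). Therefore
\begin{equation}\label{eq:W}
e(W)\ge e(Y)+(d-2)|X'|>s|W|\ge s(n-4a+2).
\end{equation}
Let $\lambda$ be the number of edges between $K\setminus K'$ and $K'\setminus K$. Then
\[e(G-K)+e(G-K')=e(W)+e(G-(K\cap K'))-\lambda .\]
As $K$ and $K'$ are blocks of $G[X]$, either they are disjoint and $\lambda\le1$, or they share one vertex and $\lambda=0$. In both situations \eqref{eq:W} gives
\begin{equation}\label{eq:sum}
e(G-K)+e(G-K')>s(n-4a+2)+dn-(n-1).
\end{equation}

We have $e(K)\le(a-\frac12)(|K|-1)<d(|K|-1)$. So by (C2) some vertex $z\notin K$ has two neighbors in $K$, and by (N1) there is a cycle $C$ with vertex set $K\cup\{z\}$. In the same way there is a cycle $C'$ with vertex set $K'\cup\{z'\}$.
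The vertex $z$ has at most $n-2a$ neighbors in $G-K$, and the same holds for $z'$ in $G-K'$. By \eqref{eq:sum},
\begin{align*}
e(G-V(C))+e(G-V(C'))&>s(n-4a+2)+(s+a)n-(n-1)-2(n-2a)\\
&=2s(n-2a)+(a-3)n+2s+4a+1\\
&>2s(n-2a).
\end{align*}
Hence one of $C$ and $C'$, together with the set of all remaining vertices, satisfies the lemma.

\medskip
\noindent\textbf{Case (2):} $a=2$.

Here it is easier to count non-edges. Let $G$ have $\mu n$ non-edges, so $\mu<\frac{n-1}{2}-d$. The average degree of $G$ is $n-1-2\mu>4$, and in particular $n\ge6$.
It is enough to find a $4$-cycle that is met by at least $4\mu$ non-edges. Indeed, the other vertices then span at least
\[\binom{n-4}{2}-\mu(n-4)=(n-4)\left(\frac{n-5}{2}-\mu\right)>s(n-4)\]
edges.

Let $f(v)$ be the number of non-edges at $v$. Its average value is $2\mu$. Choose $u$ with $f(u)$ maximum and write $f(u)=2\mu+\eta$, where $\eta\ge0$.
By (C1) and (C2), $G$ has no isolated vertex and every edge lies in at least two triangles. Take a triangle $upq$. The set $A$ of common neighbors of $p$ and $q$ other than $u$ is nonempty. Put
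\[t=f(p)+f(q),\qquad \alpha=|A|,\qquad j=n-3-\alpha .\]
Each of the $j$ vertices outside $A\cup\{u,p,q\}$ misses $p$ or $q$, so $j\le t$.

For $w\in A$ let $\chi(w)=1$ if $uw$ is a non-edge and $\chi(w)=0$ otherwise. The $4$-cycle $upwq$ is met by exactly $f(u)+t+f(w)-\chi(w)$ non-edges. Suppose that this number is less than $4\mu$ for all $w\in A$. Then
\begin{equation}\label{eq:f}
0\le f(w)-\chi(w)<2\mu-\eta-t\qquad\text{for all } w\in A .
\end{equation}
In particular $t<2\mu-\eta$. So the common neighborhood of $p$ and $q$ is large:
\[\alpha\ge n-3-t>(n-1-2\mu)-2+\eta>2+\eta .\]
Now sum $f$ over all vertices, using \eqref{eq:f} and $\sum_{w\in A}\chi(w)\le f(u)$:
\begin{align*}
2\mu n&<(j+2)(2\mu+\eta)+t+\alpha(2\mu-\eta-t)\\
&=2\mu(n-1)+t+(2-\alpha)\eta+(j\eta-\alpha t)\\
&\le2\mu(n-1)+t .
\end{align*}
This contradicts $t<2\mu$ and completes the proof of the lemma.
\end{proof}

\section{Unions of cycles}\label{sec:unions}

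In this section and the next, $H=C_{m_1}\cup\dots\cup C_{m_k}$ with $m_1\ge\dots\ge m_k\ge3$. We write $a_i=\lceil m_i/2\rceil$ and $\tau=\sum_i a_i$.

Let $G_H(n)$ be the graph on $n$ vertices with a set $U$ of $\tau-1$ universal vertices, such that $G_H(n)-U$ has one edge if all $m_i$ are even and has no edges otherwise.
A cycle of length at least $m_i$ in $G_H(n)$ has at least $a_i$ vertices in $U$. Hence $G_H(n)$ has no $H$ minor. It has $(\tau-1)n-\binom\tau2+\iota$ edges, with $\iota$ as in Theorem~\ref{thm:exact}, and so $c(H)\ge\tau-1$.

For $H=k\cdot C_4$ we may place a maximum matching outside $U$, because a cycle of length at least four still needs two vertices of $U$. This gives $c(k\cdot C_4)\ge\tau-\frac12$.

A single even cycle is too expensive to start an induction with Theorem~\ref{thm:add}. We therefore settle the case of two even cycles first.

\begin{theorem}\label{thm:two}
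If $2\le a\le b$ and $b\ge3$, then $c(C_{2a}\cup C_{2b})\le a+b-1$.
\end{theorem}

\begin{proof}
Suppose not. Then there is an $(a+b-1)$-critical graph $G$ with no $C_{2a}\cup C_{2b}$ minor.
Lemma~\ref{lem:peel} gives a cycle $C$ of length at least $2a$ and a set $Y$ disjoint from $C$ with $e(Y)>(b-1)|Y|$.
The graph $G[Y]$ has no cycle of length at least $2b$. By Lemma~\ref{lem:blocks} it contains $b$-near-cliques $K$ and $K'$ with $|K\cap K'|\le1$.

Let $Z$ be the set of vertices outside $K$ with at least two neighbors in $K$, and define $Z'$ from $K'$ in the same way. By (N1), a vertex of $Z\cup Z'$ outside $C$ would give a cycle of length $2b$ disjoint from $C$. Hence $Z\cup Z'\subseteq V(C)$, and so $Z\cup Z'$ is disjoint from $K\cup K'$. By (C2),
\[(2b-2)|Z|\ge\sum_{z\in Z}(d_K(z)-1)>(a+b-1)(2b-2)-\binom{2b-1}{2}=\left(a-\tfrac12\right)(2b-2).\]
Thus $|Z|\ge a$.

By (N2) there is a cycle $D$ of length $2b-2$ in $K'\setminus K$. If $a<b$, then $D$ has length at least $2a$, and for any $z\in Z$ it is disjoint from the cycle of length $2b$ on $K\cup\{z\}$. This is a contradiction.

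So $a=b$. Every edge of $D$ lies in at least $2b-1$ triangles by (C2), and at most $2b-3$ of these lie in $K'$. Hence the ends of each edge of $D$ have at least two common neighbors in $Z'$.
We can therefore insert distinct vertices $z_1,z_2\in Z'$ into two different edges of $D$ to get a cycle of length $2b$.
Since $|Z|\ge3$, there is a vertex $z\in Z\setminus\{z_1,z_2\}$. The set $K\cup\{z\}$ spans a second cycle of length $2b$, disjoint from the first. This is again a contradiction.
\end{proof}

The conjecture now follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}.]
Theorem~\ref{thm:EG} covers $k=1$, and the lower bounds for $k\ge2$ were given above.
For the upper bounds we start from a union $H_0$ of components of $H$ and add the other components one at a time. Theorem~\ref{thm:add} shows that
\[c(H)-\tau(H)\le c(H_0)-\tau(H_0).\]
If $H$ has an odd component, let $H_0$ be that component. The right side is then $-1$ by Theorem~\ref{thm:EG}.
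If $H=k\cdot C_4$, let $H_0=C_4$. The right side is then $-\frac12$.
Otherwise all $m_i$ are even and $m_1\ge6$. We let $H_0=C_{m_1}\cup C_{m_2}$, and the right side is at most $-1$ by Theorem~\ref{thm:two}.
\end{proof}

\section{Extremal graphs}\label{sec:exact}

We now show that $G_H(n)$ is the only extremal graph in Theorem~\ref{thm:exact}. Assume that $k\ge2$ and $H\ne k\cdot C_4$. Then $\tau\ge4$ and $m_k\le 2a_k\le\tau$.
As in \cite{LLP} we first reduce to graphs of large minimum degree. Since edges may be contracted, we can also ask for many triangles on each edge.

\begin{lemma}\label{lem:structure}
Let $n$ be sufficiently large and let $G$ be a graph on $n$ vertices with no $H$ minor and with $e(G)\ge(\tau-1)n-\binom\tau2$. Suppose that $G$ has minimum degree at least $\tau-1$ and that every edge lies in at least $\tau-2$ triangles. Then $G\subseteq G_H(n)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:exact} using Lemma~\ref{lem:structure}.]
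Write $x(G)=e(G)-(\tau-1)v(G)$. Let $G$ be a graph on $n$ vertices with no $H$ minor and with $x(G)\ge\iota-\binom\tau2$.
As long as possible, delete a vertex of degree at most $\tau-2$ or contract an edge that lies in at most $\tau-3$ triangles.
Each step raises $x$ by at least one, and $x$ is never positive by Theorem~\ref{thm:main}. So after at most $\binom\tau2$ steps we reach a graph $G'$ to which Lemma~\ref{lem:structure} applies.
The lemma gives $x(G')\le\iota-\binom\tau2\le x(G)$. Hence no step was made, and $G$ is isomorphic to $G_H(n)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:structure}.]
We first show that a cycle of bounded length that can represent $C_{m_i}$ has $a_i$ vertices of linear degree. From this we obtain a set $U$ of $\tau-1$ vertices with a large common neighborhood. Finally we bound the number of edges in $G-U$.

By Theorem~\ref{thm:main} the degree sum of $G$ is less than $2\tau n$. Let $L_0$ be the set of vertices of degree at least $n/(4\tau^2)$, so $|L_0|\le8\tau^3$.

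\begin{claim}\label{cl:cost}
For each $i$, every cycle of length between $m_i$ and $\tau^2$ has at least $a_i$ vertices in $L_0$.
\end{claim}

Otherwise at most $(a_i-1)n+n/4$ edges meet the cycle. For large $n$, deleting its vertices leaves more than $(\tau-a_i-\frac12)n$ edges. Let $H'$ be $H$ without its $i$th component. Theorem~\ref{thm:main} gives $c(H')\le\tau-a_i-\frac12$, so the remaining graph has an $H'$ minor. Then $G$ has an $H$ minor, a contradiction.
\qed

\medskip
For $L\subseteq V(G)$, an \emph{$L$-link} is a path in $G-L$ on $q$ vertices, where $2\le q\le\tau-2$, whose two ends have at least $\tau-q$ common neighbors in $L$.

\begin{claim}\label{cl:link}
Suppose that every cycle of length $m_k$ has at least two vertices in $L$, and let $vw$ be an edge of $G-L$. Then some $L$-link consists of $v$ and neighbors of $v$. If $v$ and $w$ have a common neighbor outside $L$, the link can be chosen with at least three vertices.
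\end{claim}

Take a longest path $w_1\dots w_p$ with $w_1=w$ among the neighbors of $v$ outside $L$.
Suppose that $p\ge m_k-2$. The vertices $v$ and $w_{m_k-2}$ have at least $\tau-2\ge m_k-2$ common neighbors, so one of them, say $z$, is not among $w_1,\dots,w_{m_k-3}$. Then $vw_1\dots w_{m_k-2}z$ is a cycle of length $m_k$ with at most one vertex in $L$, which is impossible.
Hence the path $vw_1\dots w_p$ has $q=p+1\le m_k-2\le\tau-2$ vertices. By maximality, every common neighbor of $v$ and $w_p$ outside $L$ is one of its $q-2$ inner vertices. At least $\tau-q$ common neighbors lie in $L$, so this path is an $L$-link. If $v$ and $w$ have a common neighbor outside $L$, then $p\ge2$.
\qed

\begin{claim}\label{cl:few}
If $L\supseteq L_0$, then there are fewer than $\tau^22^{|L|}$ pairwise disjoint $L$-links.
\end{claim}

Otherwise we find $\tau$ disjoint links of the same order $q$ whose ends are all adjacent to the same $\tau-q$ vertices of $L$.
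For $1\le j\le\tau-q$, alternating between these vertices and links gives a cycle of length $j(q+1)\le\tau^2$ with exactly $j$ vertices in $L$.

If $q\ge3$, take $j=\min\{a_k-1,\tau-q\}$. The cycle has length at least $m_k$, since $4(a_k-1)\ge2a_k$ and $(\tau-q)(q+1)\ge\tau$.
If $q=2$, choose $i$ with $m_i\ne4$ and take $j=a_i-1\le\tau-2$. The cycle has length $3(a_i-1)\ge m_i$.
Both outcomes contradict Claim~\ref{cl:cost}.
\qed

\begin{claim}\label{cl:U}
There is a set $U$ of $\tau-1$ vertices with at least $3\tau$ common neighbors.
\end{claim}

For $t=0,\dots,4\tau-1$ let $W_t$ be the vertex set of a maximal family of disjoint $L_t$-links, and put $L_{t+1}=L_t\cup W_t$. By Claim~\ref{cl:few} the sizes of these sets are bounded in terms of $\tau$.
The sets $W_t$ are disjoint, so for some $t$ the degrees in $W_t$ sum to at most $n/2$.

Claim~\ref{cl:cost} allows us to apply Claim~\ref{cl:link} to $L_t$. Every $L_t$-link intersects $W_t$, so every non-isolated vertex of $G-L_t$ lies in $W_t$ or has a neighbor there.
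Thus $G-L_t$ has at least $n/2-|L_{t+1}|$ isolated vertices. Each of them has at least $\tau-1$ neighbors in $L_t$. For large $n$ the claim follows by the pigeonhole principle.
\qed

\begin{claim}\label{cl:Ucost}
For each $i$, every cycle of length between $m_i$ and $2\tau$ has at least $a_i$ vertices in $U$.
\end{claim}

Otherwise the cycle avoids at least $\tau-a_i$ vertices of $U$ and at least $\tau$ common neighbors of $U$. The complete bipartite graph between these two sets contains disjoint cycles of lengths $2a_j$ for all $j\ne i$. So $G$ has an $H$ minor, a contradiction.
\qed

\medskip
Let $P$ be a path in $G-U$ on $q$ vertices, $2\le q\le\tau$, whose ends have at least two common neighbors in $U$. For each $i$ we can close $P$ into a cycle by alternating between $a_i-1$ vertices of $U$ and $a_i-2$ common neighbors of $U$. This cycle has length $q+2a_i-3$.
Claim~\ref{cl:Ucost} with $i=k$ shows that $q=2$. Applying it again for each $i$ shows that if such a path exists, then all $m_i$ are even.

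In particular, no $U$-link has three or more vertices. By Claims~\ref{cl:link} and~\ref{cl:Ucost}, the ends of any edge of $G-U$ have all their common neighbors in $U$, and there are at least $\tau-2\ge2$ of these. Hence $G-U$ has no edges if some $m_i$ is odd.

Finally, let all $m_i$ be even, so $a_1\ge3$ and $\tau\ge a_1+2$. Suppose that $G-U$ has two edges. As $|U|=\tau-1$, at least $\tau-3\ge a_1-1\ge2$ vertices of $U$ are adjacent to all their ends.
If the edges share a vertex, they form a path $P$ as above with $q=3$, which is impossible.
If they are disjoint, arrange $a_1-1$ of these vertices of $U$ in a cyclic order. Fill two of the gaps with the two edges and every other gap with a new common neighbor of $U$. The result is a cycle of length $2a_1$, which contradicts Claim~\ref{cl:Ucost}.
So $G-U$ has at most one edge, and $G\subseteq G_H(n)$ in all cases.
\end{proof}

\section{Cycles together with a forest}\label{sec:forest}

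Theorem~\ref{thm:add} places no condition on the other components, so it gives further exact values. We use the recently proved Erd\H{o}s--S\'os Conjecture (see \cite{AB,RS}): a graph of average degree greater than $r-2$ contains every tree on $r$ vertices.

\begin{theorem}\label{thm:forest}
Let $H$ be a disjoint union of cycles and a forest $F$ with at least two vertices.
\begin{enumerate}
\item[(i)] If all the cycles are even, then $c(H)=\frac{v(H)}2-1$.
\item[(ii)] If $F$ has a perfect matching, then $c(H)=\tau(H)-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The forest $F$ is a spanning subgraph of a tree, so $c(F)\le v(F)/2-1$. If the cycles have lengths $m_1,\dots,m_k$, then Theorem~\ref{thm:add} gives
\[c(H)\le \frac{v(F)}2-1+\sum_{i=1}^k\left\lceil \frac{m_i}2\right\rceil .\]
This is the stated value in both cases. The lower bound in (i) comes from $K_{v(H)-1}$. In (ii) it comes from $K_{\tau(H)-1,n}$ with $n\to\infty$, since taking minors does not increase the vertex cover number.
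\end{proof}

\end{document}
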